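\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=22truemm,right=22truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
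\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Anticyclotomic towers with infinitely many primes]{Elliptic curves in anticyclotomic towers with infinitely many ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heegner points, theta elements, anticyclotomic extensions, non-vanishing of $L$-values}
\subjclass[2020]{11R23, 11G40}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve of analytic rank $r \leq 1$ over an imaginary quadratic field $K$ satisfying a Heegner-type hypothesis.
We give infinite sets $P$ of primes such that $L(E/K,\chi,s)$ vanishes to order exactly $r$ at $s=1$ for every finite order character $\chi$ of the compositum of the anticyclotomic $\Z_p$-extensions with $p \in P$.
We also prove that the order of vanishing is minimal for a positive proportion of the layers of the anticyclotomic $\widehat{\Z}$-extension.
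As an application, we obtain the rank part of the Birch and Swinnerton-Dyer conjecture over all these layers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Iwasawa theory for elliptic curves grew out of Mazur's question on how Mordell--Weil groups change in a tower of number fields.
For the cyclotomic $\Z_p$-extension of $\Q$, Rohrlich \cite{Roh84} and Kato \cite{Kat04} proved that the rank is bounded.
For anticyclotomic $\Z_p$-extensions, Mazur \cite{Maz84} conjectured that almost all twisted $L$-functions vanish only to the order forced by the sign.
This was proved by Cornut and Vatsal \cite{Cor02}, \cite{Vat02}, \cite{Vat03}, \cite{CV07}.
These theorems fix a finite set of ramified primes.
Our aim is to prove an anticyclotomic non-vanishing theorem for a compositum of infinitely many $\Z_p$-extensions.

The setting is as follows.
Let $E/\Q$ be an elliptic curve of conductor $N$, with newform $f = \sum a_n q^n$.
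Let $K$ be an imaginary quadratic field of discriminant $-D$ prime to $N$, with class number $h$.
Throughout, we assume one of the following conditions, and we let $r \in \{0,1\}$ be its index.
\begin{itemize}
\item[$(\mathrm{H}_0)$] $N = N^+N^-$, where the primes dividing $N^+$ split in $K$, and $N^-$ is a square-free product of an odd number of inert primes.
\item[$(\mathrm{H}_1)$] Every prime dividing $N$ splits in $K$.
\end{itemize}
For a ring class character $\chi$ of conductor prime to $ND$, the sign of $L(E/K,\chi,s)$ is $(-1)^r$.

We call a positive integer $d$ {\it admissible} if it is prime to $6NDh$.
For such $d$, let $K_d$ be the cyclic extension of $K$ of degree $d$ in the compositum of all anticyclotomic $\Z_p$-extensions, and put $G_d = \Gal(K_d/K)$.
We call $d$ {\it exceptional} if $\ord_{s=1} L(E/K,\chi,s) > r$ for some faithful character $\chi$ of $G_d$.
For a set $P$ of primes, a {\it $P$-number} is a positive integer whose prime factors lie in $P$, and $K_P$ denotes the compositum of the anticyclotomic $\Z_p$-extensions with $p \in P$.

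Our motivation comes from the equivariant theory.
Kataoka \cite{Kata} studies an elliptic curve over the cyclotomic tower of an abelian field by keeping the integral group ring instead of passing to characters, and he compares Mazur--Tate elements of different conductors through their norm relations.
The abelian field is fixed there.
One would like to let it grow through the $\Z_l$-extensions for other primes $l$.
Over $\Q$, Mazur--Rubin \cite{MR23} conjecture that the rank stays bounded even in the cyclotomic $\widehat{\Z}$-extension.
The anticyclotomic counterpart is that only finitely many $d$ are exceptional.

The difficulty is that a character of square-free order $d$ has conductor $d^2$, so its Galois orbit is small.
In the cyclotomic setting, Pa\c{s}ol--\c{T}urca\c{s} \cite[Theorem 6]{PT} recently proved non-vanishing when the conductor is large and exceeds the $(3+\delta)$-th power of its radical.
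Every compositum of infinitely many $\Z_p$-extensions has infinitely many characters outside such a range.
Infinite ramification also occurs in the work of Kriz--Nordentoft \cite{KN}, but there the basic extensions are pro-$p$.

\subsection*{Main Results}

\begin{thm}\label{thm:A}
Suppose $\ord_{s=1} L(E/K,s) = r$.
Then there is an infinite set $P$ of primes such that
\[
\ord_{s=1} L(E/K,\chi,s) = r
\]
for every finite order character $\chi$ of $\Gal(K_P/K) \simeq \prod_{p \in P} \Z_p$.
\end{thm}

This does not follow from the results for finite sets of primes by a diagonal argument.
Each new prime brings infinitely many new characters, and the known thresholds depend on the set of primes.

Theorem \ref{thm:A} is the case $m=1$ of the next theorem, which describes $P$ and makes no assumption on the analytic rank.

\begin{thm}\label{thm:B}
There is a constant $C = C(E,K) > 6NDh$ with the following property.
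Let $P = \{p_1 < p_2 < \cdots\}$ be a set of primes such that the following hold for all $j$.

(a) $p_j \geq C$ and $|a_{p_j}| \geq 2$.

(b) Either $p_j$ is inert in $K$, or $p_j \not\equiv 1 \bmod p_i$ for all $i<j$.

(c) $p_j \geq (p_1 \cdots p_{j-1})^{12}$.

Let $m$ and $n$ be $P$-numbers such that every prime factor of $n$ exceeds every prime factor of $m$.
If $m$ is not exceptional, then $mn$ is not exceptional.
\end{thm}

The sets $P$ above are very sparse.
When all large primes are allowed, we prove a density statement.

\begin{thm}\label{thm:C}
Suppose $\ord_{s=1} L(E/K,s) = r$, and let $\eta>0$.
If $Y$ is sufficiently large, then among the positive integers $d$ with no prime factor $\leq Y$, those satisfying
\[
\ord_{s=1} L(E/K_d,s) = rd
\]
have relative lower density at least $1-\eta$.
In particular, this equality holds for a positive proportion of all $d$.
\end{thm}

These three theorems are proved in Section \ref{sec:5} from the following two ingredients.
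We write $\rho(d)$ for the product of the primes dividing $d$, and put $c(d) = d\rho(d)$.

\subsection*{Algebraic Side}

We attach to $d$ an element $z_d$ of a torsion-free group $M$, which vanishes exactly when $d$ is exceptional.
It is the primitive part of a theta element if $r=0$, and of a Heegner point if $r=1$.
If $z_{mp^e}=0$, then an Euler factor times $z_m$ is divisible by the rational prime $p$.
Comparing sizes gives the following.

\begin{thm}\label{thm:alg}
Let $m$ be admissible and not exceptional, and let $p$ denote a prime not dividing $6NDhm$.

(1) Suppose that $a_p \not\equiv 0, \pm1 \bmod p$, and that either $p$ is inert in $K$ or $(p-1,m)=1$.
If $mp^e$ is exceptional for some $e \geq 1$, then
\[
p \ll \rho(m)^2 (\log 2m)^{r/2}.
\]

(2) The number of $p$ such that $a_p \not\equiv \pm 1 \bmod p$ and $mp$ is exceptional is $\ll (\log 2m)^2$.
\end{thm}

The proof is given in Section \ref{sec:3}.
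For $r=1$ it rests on the lower bound of Baker--Silverman \cite{BS04} for heights over $K^{\ab}$.

Congruences for twists of $p$-power order were used to prove non-vanishing by Fearnley--Kisilevsky--Kuwata \cite{FKK12}.
The idea of excluding divisibility by a large prime through an archimedean bound appears in the work of Horie \cite{Hor02} and Morisawa--Okazaki \cite{MO16} on circular units, the latter using heights.
It also appears in the work of Geng--Zhai \cite{GeZh} on $\mu$-invariants.

\subsection*{Analytic Side}

For $r=0$, Theorem \ref{thm:alg}(1) already implies Theorem \ref{thm:B}.
For $r=1$, the height of the Heegner point is unbounded, and Theorem \ref{thm:alg}(1) says nothing once $\log m$ exceeds about $p^2$.
We treat the remaining layers by a first moment.

\begin{thm}\label{thm:an}
Assume $(\mathrm{H}_1)$.
There is a constant $c_0 = c_0(E,K)$ such that no admissible $d$ with
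\[
c(d) \geq c_0, \qquad \log c(d) \geq \rho(d)^{3/2}
\]
is exceptional.
\end{thm}

The proof is given in Section \ref{sec:4}.
For a single prime, the qualitative content is the theorem of Cornut and Vatsal.
What matters here is that the exponent $3/2$ is smaller than $2$, so that the algebraic and analytic ranges overlap.
We average over Galois conjugates as Rohrlich \cite{Roh84} does.
First moments of such derivatives over class group characters were studied by Templier \cite{Tem11}.
The off-diagonal terms are estimated in absolute value by the method of Erd\H{o}s \cite{Erd52}, in the spirit of Holowinsky \cite{Hol09}.

\subsection*{Application to Mordell--Weil Groups}

\begin{cor}\label{cor:MW}
Suppose $\ord_{s=1} L(E/K,s) = r$, and let $P$ be as in Theorem \ref{thm:B}.

(1) If $r=0$, then $E(K_P)$ is finite.

(2) If $r=1$, then for every finite extension $F$ of $K$ in $K_P$, we have $\rank E(F) = [F:K]$, and the Tate--Shafarevich group of $E/F$ is finite.

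(3) For a positive proportion of $d$, we have $\rank E(K_d) = \ord_{s=1} L(E/K_d,s) = rd$.
\end{cor}

\begin{rem}
These results fall short of the problems that motivate them.
We do not prove that only finitely many $d$ are exceptional.
In analytic rank at least two, we cannot even show that infinitely many primes $p$ are non-exceptional.
Nor do we make progress on the cyclotomic questions left open in \cite{Kata}, such as the vanishing of the $\mu$-invariant at every prime.
\end{rem}

\subsection*{Outline of this Paper}
\begin{itemize}
\item Section \ref{sec:2} recalls the special points and $L$-functions, and defines $z_d$.
\item Section \ref{sec:3} proves Theorem \ref{thm:alg} (algebraic side).
\item Section \ref{sec:4} proves Theorem \ref{thm:an} (analytic side).
\item Section \ref{sec:5} deduces Theorems \ref{thm:A}--\ref{thm:C} and Corollary \ref{cor:MW}.
\item Appendix \ref{sec:A} contains an estimate for Hecke eigenvalues needed in Section \ref{sec:4}.
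\end{itemize}

\subsection*{Notations}

Implied constants depend only on $E$ and $K$ unless indicated.
The letters $p$ and $l$ denote primes.
We write $\tau$, $\omega$, $\mu$, $\varphi$ for the divisor function, the number of distinct prime factors, the M\"obius function, and Euler's function.
Put $\lambda(n) = a_n/\sqrt{n}$, so that $|\lambda(n)| \leq \tau(n)$.

Let $\eps$ be the quadratic character of $K$.
Put $\OO_c = \Z + c\OO_K$ and $u_c = [\OO_c^{\times}:\Z^{\times}]$.
Let $K[c]$ be the ring class field of conductor $c$, and identify $\Gal(K[c]/K)$ with $\Pic(\OO_c)$.

\section{Special Points and $L$-functions}\label{sec:2}

\subsection{Anticyclotomic Layers}\label{subsec:21}

Let $p \nmid 6NDh$ and $e \geq 0$.
The group $\Pic(\OO_{p^{e+1}})$ has order $hp^e(p-\eps(p))/u_1$.
Its $p$-part is cyclic of order $p^e$ and is identified with $G_{p^e}$.
For admissible $d$ we have $G_d = \prod_{p^e \| d} G_{p^e}$.
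It follows that $K_d \subset K[c(d)]$, that the faithful characters of $G_d$ have conductor exactly $c(d)$, and that
\begin{equation}\label{eq:degree}
[K[c(d)]:K_d] \leq h\prod_{p \mid d}(p+1).
\end{equation}

\subsection{Special Points}

We define a torsion-free $\Gal(K^{\ab}/K)$-module $M$ with an invariant norm $\|\cdot\|$.
For $c$ prime to $ND$, we also define an element $y_c \in M$ fixed by $\Gal(K^{\ab}/K[c])$.

Suppose $r=1$.
Fix a modular parametrization $\pi: X_0(N) \to E$ with $\pi(\infty)=0$, and an ideal $\fn$ with $\OO_K/\fn \simeq \Z/N\Z$.
Put $M = E(K^{\ab})/E(K^{\ab})_{\mathrm{tors}}$ and $\|x\| = \hat{h}(x)^{1/2}$, where $\hat h$ is the absolute N\'eron--Tate height.
Let $y_c$ be the image under $\pi$ of the Heegner point $\C/\OO_c \to \C/(\fn \cap \OO_c)^{-1}$.

Suppose $r=0$.
Let $B \supset K$ be the definite quaternion algebra of discriminant $N^-$, and let $R$ be an Eichler order of level $N^+$ with $R \cap K = \OO_K$.
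Fix a nonzero Hecke eigenfunction $\Phi: B^{\times}\backslash \widehat{B}^{\times}/\widehat{R}^{\times} \to \Z$ corresponding to $f$.
For each $p \nmid ND$, choose $g_{p,0}=1, g_{p,1}, \dots \in B_p^{\times}$ representing a path in the Bruhat--Tits tree, with $K_p \cap g_{p,n}R_pg_{p,n}^{-1} = \OO_{p^n} \otimes \Z_p$.
Put $g_c = \prod_{p^n \| c} g_{p,n}$.
Let $M$ be the group of locally constant $\Z$-valued functions on $K^{\times}\backslash\widehat{K}^{\times} \simeq \Gal(K^{\ab}/K)$, with the translation action and the supremum norm.
Define $y_c(t) = \Phi(tg_c)$.

In both cases we have the usual norm relations (see \cite[\S 2.4]{BD96}, \cite[\S 6]{CV07}).
For $p \nmid cND$ they read
\begin{align}
u_c\Tr_{K[cp]/K[c]}\, y_{cp} &= (a_p - s_p)y_c, \label{eq:norm1}\\
\Tr_{K[cp^{n+1}]/K[cp^n]}\, y_{cp^{n+1}} &= a_p y_{cp^n} - y_{cp^{n-1}} \qquad (n \geq 1). \label{eq:norm2}
\end{align}
Here $s_p=0$ if $p$ is inert.
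If $p$ splits, then $s_p = \sigma_p+\sigma_p^{-1}$, where $\sigma_p$ is the Frobenius of a prime above $p$.

\begin{prop}\label{prop:size}
(1) There is $b = b(E,K)>0$ such that $\|x\| \geq b$ for all nonzero $x \in M$.

(2) We have $\|y_c\| \ll (\log 2c)^{r/2}$.
\end{prop}

\begin{proof}
For $r=0$, both assertions hold because the functions are integer-valued and $\Phi$ takes finitely many values.
Let $r=1$.
The main theorem of \cite{BS04} says that the canonical height of the non-torsion points of an abelian variety over $K^{\ab}$ is bounded below by a positive constant.
This is (1).

Since the divisor of poles of $j$ on $X_0(N)$ is ample, we have $\hat h(\pi(x)) \ll h_W(j(x))+1$, where $h_W$ is the Weil height.
The curves $\C/\OO_c$ and $\C/\OO_K$ are related by an isogeny of degree $c$.
Under such an isogeny $h_W(j)$ changes by $O(\log 2c)$ \cite[Theorem 1.1]{Paz19}.
This proves (2).
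\end{proof}

The following is a consequence of the formulas of Gross, Gross--Zagier, Waldspurger, and Zhang, in the form given by Cai--Shu--Tian \cite[Theorems 1.1 and 1.2]{CST14}.

\begin{thm}\label{thm:CST}
Let $\chi$ be a ring class character of conductor exactly $c$, with $(c,ND)=1$.
Then $L^{(r)}(E/K,\chi,1) \neq 0$ if and only if $\sum_{\sigma \in \Pic(\OO_c)} \chi(\sigma)^{-1}\sigma y_c \neq 0$ in $M \otimes \C$.
\end{thm}

\begin{defn}
Fix an element of order $l$ in each group $G_{l^e}$ with $e \geq 1$.
For admissible $d$ and $l^e \| d$, we regard it as an element $\gamma_l$ of $G_d$.
Put
\[
w_d = \Tr_{K[c(d)]/K_d}\, y_{c(d)}, \qquad z_d = \prod_{l \mid d}(\gamma_l-1)\, w_d.
\]
\end{defn}

\begin{prop}\label{prop:z}
Let $d$ be admissible.

(1) For any faithful character $\chi$ of $G_d$, we have $L^{(r)}(E/K,\chi,1)=0$ if and only if $z_d=0$.
In particular, $d$ is exceptional if and only if $z_d=0$.

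(2) We have $\|z_d\| \ll \rho(d)^2(\log 2d)^{r/2}$.
\end{prop}

\begin{proof}
(1) A character of $G_d$ is nonzero on $\prod_{l \mid d}(\gamma_l-1)$ exactly when it is faithful.
So $z_d=0$ if and only if all faithful components of $w_d$ vanish.
These components are permuted transitively by the action of $\mathrm{Aut}(\C)$ on $M \otimes \C$, so they vanish simultaneously.
Now apply Theorem \ref{thm:CST}.

(2) This follows from \eqref{eq:degree} and Proposition \ref{prop:size}(2), since $c(d) \leq d^2$ and $2(l+1) \leq l^2$ for $l \geq 5$.
\end{proof}

\subsection{$L$-functions}

Let $\chi$ have conductor $c$ prime to $ND$.
The function $L(E/K,\chi,s)$ is the Rankin--Selberg convolution of $f$ with the theta series of $\chi$, which has level $Dc^2$.
Thus
\begin{equation}\label{eq:series}
L(E/K,\chi,s) = \sum_{(n,Nc)=1} \frac{\eps(n)}{n^{2s-1}} \sum_{(\fa,c)=1} \frac{\lambda(\Nm\fa)\chi(\fa)}{\Nm\fa^{\,s-1/2}},
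\end{equation}
where $\fa$ runs over integral ideals of $\OO_K$.
With $Q = NDc^2/4\pi^2$, the function $\Lambda(s) = Q^s\Gamma(s)^2L(E/K,\chi,s)$ is entire and satisfies $\Lambda(s) = (-1)^r\Lambda(2-s)$.

\begin{lem}\label{lem:RS}
(1) We have $\sum_{l \leq X}(1+\eps(l))\lambda(l)^2/l \leq \log\log X+O(1)$ for $X \geq 3$.

(2) There are infinitely many inert primes $p$ with $|a_p| \geq 2$.
\end{lem}

\begin{proof}
The newform $f \otimes \eps$ has level $ND^2$, so it differs from $f$.
Hence, in the unitary normalization, $L(f \times f,s)$ has a simple pole at $s=1$, while $L(f \times (f \otimes \eps),s)$ is holomorphic there.
Taking logarithms, as $s \to 1^+$ we obtain
\[
\sum_l \lambda(l)^2l^{-s} = \log\frac{1}{s-1}+O(1), \qquad \sum_l \eps(l)\lambda(l)^2l^{-s} \leq O(1).
\]
Adding these at $s = 1+1/\log X$ gives (1), because $\lambda(l)$ is bounded.
Subtracting them shows that $\sum \lambda(p)^2/p$ diverges over the inert primes.
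The primes with $|a_p| \leq 1$ contribute at most $\sum p^{-2}$, which proves (2).
\end{proof}

\section{Divisibility of Special Points}\label{sec:3}

In this section we prove Theorem \ref{thm:alg}.

\subsection{A Congruence}

\begin{lem}\label{lem:cong}
Let $d = mp^e$ be admissible, with $p \nmid m$ and $e \geq 1$.
If $z_d=0$, then
\[
a_p^{e-1}\bigl(a_p^2-a_ps_p+\eps(p)\bigr)z_m \in pM.
\]
\end{lem}

\begin{proof}
Put $c=c(m)$, so that $c(d)=cp^{e+1}$.
We have $u_c[K[cp]:K[c]] = p-\eps(p)$.
By \eqref{eq:norm1} and \eqref{eq:norm2}, we obtain $u_c\Tr_{K[cp^n]/K[c]}\,y_{cp^n} = t_ny_c$, where
\[
t_1 = a_p-s_p, \qquad t_2 = a_pt_1-(p-\eps(p)), \qquad t_{n+1} = a_pt_n-pt_{n-1} \quad (n \geq 2).
\]
Taking the trace to $K_m$ gives
\begin{equation}\label{eq:trace}
u_c\Tr_{K_d/K_m}w_d = t_{e+1}w_m, \qquad t_{e+1} \equiv a_p^{e-1}\bigl(a_p^2-a_ps_p+\eps(p)\bigr) \bmod p.
\end{equation}

Put $x = \prod_{l \mid m}(\gamma_l-1)w_d$.
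The assumption $z_d=0$ says that $x$ is fixed by $\gamma_p$, which has order $p$ in $\Gal(K_d/K_m)$.
Therefore $\Tr_{K_d/K_m}x \in pM$.
By \eqref{eq:trace}, this gives $t_{e+1}z_m \in pM$.
\end{proof}

The factor in the lemma is
\begin{equation}\label{eq:euler}
a_p^2-a_ps_p+\eps(p) =
\begin{cases}
a_p^2-1 & (p \text{ inert}),\\
(a_p-\sigma_p)(a_p-\sigma_p^{-1}) & (p \text{ split}).
\end{cases}
\end{equation}

\subsection{Bounds for Indices}

\begin{lem}\label{lem:index}
Let $x_1,\dots,x_k \in M$ be linearly independent, and let $L$ be their $\Z$-span.
Then
\[
[M \cap \Q L : L] \leq \Bigl(1+\frac{2}{b}\sum_i\|x_i\|\Bigr)^k.
\]
This index is divisible by $p$ if the images of $x_1, \dots, x_k$ in $M/pM$ are linearly dependent.
\end{lem}

\begin{proof}
Put $S = \sum_i\|x_i\|$.
Every coset has a representative of norm at most $S$.
By Proposition \ref{prop:size}(1), the open balls of radius $b/2$ around these representatives are disjoint in the real span of $L$.
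They lie in the ball of radius $S+b/2$, and comparing volumes gives the bound.

If $\sum n_ix_i = px$ with $x \in M$ and some $n_i$ prime to $p$, then $x$ has order $p$ modulo $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}}

By Proposition \ref{prop:z}(1), we have $z_m \neq 0$.

(1) We claim that \eqref{eq:euler} is a unit of $\F_p[G_m]$.
This is clear if $p$ is inert.
If $p$ splits, then $a_p^m \neq 1$ in $\F_p$, since $a_p \not\equiv 1$ and $(p-1,m)=1$.
Both $a_p-\sigma_p$ and $a_p-\sigma_p^{-1}$ divide $a_p^m-1$ in $\F_p[G_m]$, which proves the claim.

As $p \nmid a_p$, Lemma \ref{lem:cong} now shows $z_m \in pM$.
Hence $pb \leq \|z_m\|$, and Proposition \ref{prop:z}(2) gives the assertion.

(2) Let $l \mid m$.
The element $z_m$ is killed by $1+\gamma_l+\dots+\gamma_l^{l-1}$, which is an irreducible polynomial in $\gamma_l$ of degree at least $4$.
So $z_m, \gamma_lz_m, \gamma_l^2z_m$ are linearly independent.
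Let $I_l$ be the index in Lemma \ref{lem:index} for these three elements, and let $I_1$ be the index for $z_m$ alone.
Put $I = I_1\prod_{l \mid m}I_l$.
Lemma \ref{lem:index} and Proposition \ref{prop:z}(2) give
\[
\log I \ll (1+\omega(m))\log 2m \ll (\log 2m)^2.
\]
It therefore suffices to show that each prime $p$ in the statement divides $I$.

We apply Lemma \ref{lem:cong} with $e=1$.
If $p$ is inert, or if $p$ splits and $\sigma_p=1$ in $G_m$, then \eqref{eq:euler} acts on $z_m$ as an integer prime to $p$.
Thus $p \mid I_1$.

Suppose that $p$ splits and $\sigma_p \neq 1$ in $G_m$.
Then $-a_p\sigma_p^2+(a_p^2+1)\sigma_p-a_p$ kills the image of $z_m$ in $M/pM$.
As a polynomial over $\F_p$, this is nonzero of degree at most $2$.
So that image generates an $\F_p[\sigma_p]$-module of dimension at most $2$.
Choose a prime $l$ dividing the order of $\sigma_p$.
Since $G_m$ is cyclic, $\gamma_l$ is a power of $\sigma_p$.
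Hence $z_m,\gamma_lz_m,\gamma_l^2z_m$ are dependent modulo $pM$, and $p \mid I_l$.
\qed

\section{Non-Vanishing at Deep Layers}\label{sec:4}

In this section we assume $(\mathrm{H}_1)$ and prove Theorem \ref{thm:an}.
Write $c=c(d)$, $\rho=\rho(d)$, and $\omega=\omega(d)$.
We suppose that $c$ is large and that
\begin{equation}\label{eq:deep}
\rho \leq (\log c)^{2/3}.
\end{equation}

\subsection{The Galois Average}

Put
\[
V(\xi) = \frac{1}{2\pi i}\int_{\Real u = 1}\Gamma(1+u)^2\xi^{-u}\frac{du}{u^2}.
\]
Moving the contour to the left when $\xi \leq 1$, we find
\begin{equation}\label{eq:V}
V(\xi) \ll \frac{\log(2+1/\xi)}{1+\xi} \ll W(\xi), \qquad W(\xi) = \min(\xi^{-1/24},\xi^{-1}).
\end{equation}
Let $\chi$ be a faithful character of $G_d$.
Integrating the odd function $\Lambda(1+u)$ against $u^{-2}\,du$ and using \eqref{eq:series}, we obtain
\[
L'(E/K,\chi,1) = 2\sum_{(n,Nc)=1}\frac{\eps(n)}{n}\sum_{(\fa,c)=1}\frac{\lambda(\Nm\fa)\chi(\fa)}{\sqrt{\Nm\fa}}\,V\Bigl(\frac{n^2\Nm\fa}{Q}\Bigr).
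\]

Let $S$ be the average of this quantity over the faithful characters.
By Proposition \ref{prop:z}(1), it is enough to prove $S \neq 0$.
The average of $\chi(\fa)$ is $v(\fa) = \mu(k)/\varphi(k)$, where $k$ is the order of $\fa$ in $G_d$.
It depends only on the class $\A \in \Pic(\OO_c)$ of $\fa$, and \eqref{eq:degree} gives
\begin{equation}\label{eq:mass}
\sum_{\A \in \Pic(\OO_c)}|v(\A)| = 2^{\omega}[K[c]:K_d] \ll 4^{\omega}\rho.
\end{equation}
Write $S = S_0+S_1$, where $S_0$ is the contribution of the ideals with $\fa=\overline{\fa}$.

\subsection{The Main Term}

\begin{prop}\label{prop:main}
We have $S_0 = 2Z_0\log Q+O(4^{\omega})$ with $|Z_0| \gg 4^{-\omega}$.
\end{prop}

\begin{proof}
If $\fa=\overline\fa$, then $\chi(\fa)^2=1$, so $\chi(\fa)=1$ because $d$ is odd.
Hence
\[
S_0 = \frac{2}{2\pi i}\int_{\Real u=1}\Gamma(1+u)^2Q^uZ(u)\frac{du}{u^2}, \qquad Z(u) = \prod_{l \nmid c}Z_l(u).
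\]
To describe the Euler factors, put $s=1+2u$, and write $\lambda(l) = \alpha_l+\alpha_l^{-1}$ with $|\alpha_l|=1$ for $l \nmid N$.
Then
\[
Z_l(u) =
\begin{cases}
\dfrac{1+l^{-s}}{(1-\eps(l)l^{-s})(1-\alpha_l^2l^{-s})(1-\alpha_l^{-2}l^{-s})} & (l \nmid ND),\\[3mm]
(1-\alpha_ll^{-s/2})^{-1}(1-\alpha_l^{-1}l^{-s/2})^{-1} & (l \mid D),\\[1mm]
(1-\lambda(l)^2l^{-s})^{-1} & (l \mid N).
\end{cases}
\]
Up to the factors at $l \mid ND$, the product over all primes is
\[
L(\eps,s)L(\Sym^2f,s)/\zeta(2s).
\]
The symmetric square $L$-function is entire and of polynomial growth in vertical strips \cite{Shi75}, \cite{GJ78}, and it is nonzero at $s=1$.
So the product over all primes is holomorphic and of polynomial growth for $\Real u \geq -1/8$, and it is nonzero at $u=0$.

For $l \mid c$ we have $l \geq 5$, so $1/4 \leq |Z_l(u)| \leq 4$ in that half-plane.
Put $Z_0=Z(0)$.
Then $|Z_0| \gg 4^{-\omega}$, and Cauchy's estimate gives $Z'(0) \ll 4^{\omega}$.
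Moving the contour to $\Real u=-1/8$ proves the proposition.
\end{proof}

\subsection{The Error Term}

\begin{lem}\label{lem:small}
Let $\fa$ be an integral ideal prime to $c$ with $\fa \neq \overline\fa$ and $v(\fa) \neq 0$.
Then $\log\Nm\fa \geq (\log c)^{1/4}$.
\end{lem}

\begin{proof}
Let $p^e \| d$ be the largest prime power dividing $d$, so that $p^e \geq d^{1/\omega} \geq c^{1/(2\omega)}$.
The order of $\fa$ in $G_d$ is square-free.
Hence $\fa$ is trivial in $G_{p^{e-1}}$, which is the $p$-part of $\Pic(\OO_{p^e})$.
By Subsection \ref{subsec:21}, we can write $\fa^{h(p-\eps(p))} = (\alpha)$ with $\alpha \in \OO_{p^e}$.

Since $\fa \neq \overline\fa$, we have $\alpha \notin \Z$.
So $\Nm\alpha \geq Dp^{2e}/4 \geq p^e$, and
\[
\log\Nm\fa \geq \frac{\log c}{2\omega h(\rho+1)} \gg \frac{(\log c)^{1/3}}{\log\log c}
\]
by \eqref{eq:deep}.
This implies the assertion for large $c$.
\end{proof}

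\begin{prop}\label{prop:error}
We have $S_1 \ll 4^{\omega}\rho\,(\log c)^{3/10}$.
\end{prop}

\begin{proof}
Fix a class $\A$ with $v(\A) \neq 0$.
By \eqref{eq:mass}, it suffices to prove
\begin{equation}\label{eq:class}
\sum_{n \geq 1}\frac1n\sum_{\substack{\fa \in \A,\ \fa \neq \overline\fa \\ (\fa,c)=1}}\frac{|\lambda(\Nm\fa)|}{\sqrt{\Nm\fa}}\Bigl|V\Bigl(\frac{n^2\Nm\fa}{Q}\Bigr)\Bigr| \ll (\log c)^{3/10}.
\end{equation}
Choose a reduced form $q(x,y) = q_0x^2+q_1xy+q_2y^2$ of discriminant $-Dc^2$ such that the $\OO_c$-ideal $\fb = \Z q_0+\Z\beta$, with $\beta = (q_1+c\sqrt{-D})/2$, lies in $\A^{-1}$.
The integral invertible $\OO_c$-ideals in $\A$ are the ideals $(q_0x+\beta y)\fb^{-1}$ with $(x,y) \in \Z^2 \setminus \{0\}$, and their norms are $q(x,y)$.
Those prime to $c$ correspond to the ideals $\fa \in \A$ of $\OO_K$.

First consider $y=0$.
Then $\fa = x\fa_0$, where $\fa_0 = \overline\fb\OO_K$ has norm $q_0$.
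If such a term occurs in \eqref{eq:class}, then Lemma \ref{lem:small} applies to $\fa_0$.
By \eqref{eq:V}, these terms contribute
\[
\ll \frac{\tau(q_0)\log c}{\sqrt{q_0}}\sum_{n,x \geq 1}\frac{\tau(x^2)}{nx}\Bigl(1+\frac{n^2x^2}{Q}\Bigr)^{-1} \ll q_0^{-1/3}(\log c)^5 \ll 1.
\]

Next consider $y \neq 0$.
Let $T(X)$ be the sum of $|\lambda(q(x,y))|$ over the pairs with $y \neq 0$, $q(x,y) \leq X$, and $(q(x,y),c)=1$.
These terms contribute
\[
\ll \sum_{n \geq 1}\frac1n\sum_{X}\frac{T(X)}{\sqrt X}\,W\Bigl(\frac{n^2X}{Q}\Bigr),
\]
where $X$ runs over the powers of $2$.
Recall that $Q \asymp c^2$.

For $X<c^{3/2}$, Proposition \ref{prop:sieve}(1) and the divisor bound give $T(X) \ll X^{13/12}/c$.
Using $W(\xi) \leq \xi^{-1/24}$, we see that this range contributes
\[
\ll \sum_{n \geq 1} n^{-13/12}\,(c^{3/2})^{13/24}\,c^{1/12-1} \ll c^{-5/48}.
\]

For $X \geq c^{3/2}$, Proposition \ref{prop:sieve}(2) gives $T(X) \ll (X/c)(\log X)^{3/10}$.
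The quantity $\sqrt X\,W(n^2X/Q)$ decreases geometrically on both sides of $X = Q/n^2$.
So this range contributes
\[
\ll \sum_{n \geq 1}\frac1n\cdot\frac{\sqrt Q}{nc}(\log c)^{3/10} \ll (\log c)^{3/10}.
\]
This proves \eqref{eq:class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an}]
We have $16^{\omega} \ll \rho^{1/100}$.
By \eqref{eq:deep}, it follows that
\[
16^{\omega}\rho\,(\log c)^{3/10} \ll (\log c)^{49/50}.
\]
Hence, for large $c$, the term $2Z_0\log Q$ in Proposition \ref{prop:main} dominates both its error term and $S_1$.
Thus $S \neq 0$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:5}

\subsection{Composita of Infinitely Many $\Z_p$-extensions}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By induction on $\omega(n)$, we may assume $n=p^e$.
Suppose that $d=mp^e$ is exceptional.
Since $2 \leq |a_p| \leq 2\sqrt p<p-1$, we have $a_p \not\equiv 0,\pm1 \bmod p$.
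By (b), Theorem \ref{thm:alg}(1) applies.
By (c), we have $\rho(m) \leq p^{1/12}$.
Therefore
\[
p^{5/6} \leq C_1(\log 2m)^{r/2}
\]
for a constant $C_1=C_1(E,K)$.
If $r=0$, this is impossible once $C$ is large.

Let $r=1$.
Taking $C \geq C_1^{48}$, we obtain
\[
\log c(d) \geq \log 2m \geq C_1^{-2}p^{5/3} \geq p^{13/8}.
\]
On the other hand $\rho(d) \leq p^{13/12}$, so $\rho(d)^{3/2} \leq p^{13/8}$.
If also $C \geq c_0$, then Theorem \ref{thm:an} shows that $d$ is not exceptional.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:RS}(2), there is an infinite set $P$ of inert primes satisfying (a)--(c).
The hypothesis says that $1$ is not exceptional.
So no $P$-number is exceptional, by Theorem \ref{thm:B}.
Every finite order character of $\Gal(K_P/K)$ is a faithful character of $G_d$ for some $P$-number $d$.
\end{proof}

\subsection{Density of Layers}

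\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\BB$ be the set of admissible integers of the following three types.
\begin{itemize}
\item[(i)] Primes $p$ with $a_p \equiv \pm1 \bmod p$.
\item[(ii)] Integers greater than $1$ that are divisible by the square of their largest prime factor.
\item[(iii)] Exceptional integers $mp$, where $m$ is not exceptional, $p$ exceeds every prime factor of $m$, and $a_p \not\equiv \pm1 \bmod p$.
\end{itemize}
Let $d$ be admissible with $\ord_{s=1}L(E/K_d,s) \neq rd$.
Then $d$ has an exceptional divisor, and a minimal one is greater than $1$.
Considering its largest prime factor, we see that $d$ is divisible by an element of $\BB$.

We claim that $\sum_{k \in \BB}1/k<\infty$.
For $p \geq 7$, the condition in (i) means $a_p=\pm1$.
If $E$ has no complex multiplication, the number of such $p \leq X$ is $\ll X/(\log X)^{6/5}$ by Serre \cite[Th\'eor\`eme 20]{Ser81}.
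If $E$ has complex multiplication, then $4p-1$ is a fixed integer times a square, so the number is $\ll \sqrt X$.
In both cases the sum over type (i) converges.

The sum over type (ii) is at most
\[
\sum_pp^{-2}\prod_{l \leq p}(1-l^{-1})^{-1} \ll \sum_pp^{-2}\log p<\infty.
\]

For type (iii) we use Theorem \ref{thm:alg}(2).
Only finitely many elements have $m=1$.
For the others, write $m=lm'$, where $l$ is the largest prime factor of $m$.
Since $p>l$, the sum is
\[
\ll \sum_{l \geq 5}\frac{1}{l^2}\sum_{m'}\frac{(\log 2lm')^2}{m'},
\]
where $m'$ runs over the integers with no prime factor greater than $l$.
We have $(\log 2lm')^2 \ll (\log l)^2\,m'^{\,1/\log l}$.
Hence the inner sum is $\ll (\log l)^3$, and the claim follows.

Let $Y \geq 6NDh$.
The integers with no prime factor $\leq Y$ are admissible and have density $\delta_Y = \prod_{l \leq Y}(1-l^{-1})$.
Those divisible by a given $k \in \BB$ have density at most $\delta_Y/k$, and there are none unless $k>Y$.
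The number of multiples of $k$ up to $X$ is at most $X/k$, so dominated convergence applies to the sum over $k$.
Thus the integers $d$ in question with $\ord_{s=1}L(E/K_d,s) \neq rd$ have relative upper density at most $\sum_{k \in \BB,\,k>Y}1/k$.
This tends to $0$ as $Y \to \infty$.
\end{proof}

\subsection{Mordell--Weil Groups}

We use the following results of Nekov\'a\v{r} \cite[Theorem A]{Nek12}, \cite[Theorem 3.2]{Nek07}, which extend work of Kolyvagin and Bertolini--Darmon.
Let $\chi$ be a ring class character cutting out the extension $F/K$.
Suppose that $E$ has no complex multiplication by an imaginary quadratic subfield of $F$.
\begin{itemize}
\item If $L(E/K,\chi,1) \neq 0$, then the $\chi$-part of $E(F) \otimes \C$ is zero.
\item If the $\chi$-component of the Heegner point is nonzero, then it spans the $\chi$-part of $E(F) \otimes \C$, and the $\chi$-part of the Tate--Shafarevich group of $E/F$ is finite.
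\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:MW}]
For admissible $d$, the only quadratic subfield of $K_d$ is $K$, because $d$ is odd.
Since $(D,N)=1$, the curve $E$ has no complex multiplication by $K$.
So the results above apply to all characters of $G_d$.

Suppose that no divisor of $d$ is exceptional.
Using Theorem \ref{thm:CST} when $r=1$, we obtain $\rank E(K_d)=rd$.
If $r=1$, restriction and corestriction show that the Tate--Shafarevich group of $E/K_d$ has finite exponent, so it is finite.
Now (2) follows from Theorem \ref{thm:B}, and (3) follows from Theorem \ref{thm:C}.

For (1), we have shown that $E(K_P)$ is torsion.
By (c), the set $P$ has density zero, so we can choose two inert primes $l \notin P$ of good reduction.
For each of them, $l\OO_K$ splits completely in $K_P$.
Hence the prime-to-$l$ torsion of $E(K_P)$ embeds in $E(\F_{l^2})$.
It follows that $E(K_P)$ is finite.
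\end{proof}

\appendix

\section{Hecke Eigenvalues along Quadratic Forms}\label{sec:A}

Let $q(x,y) = q_0x^2+q_1xy+q_2y^2$ be a reduced primitive positive definite form of discriminant $-Dc^2$.
Put
\[
\XX = \{(x,y) \in \Z^2 \mid y \neq 0,\ q(x,y) \leq X,\ (q(x,y),c)=1\}.
\]

\begin{prop}\label{prop:sieve}
The following hold uniformly in $c$ and $q$.

(1) We have $\sharp\XX \ll X/c$ for all $X>0$.

(2) If $X \geq \max(2,c^{3/2})$, then
\[
\sum_{(x,y) \in \XX}|\lambda(q(x,y))| \ll \frac Xc(\log X)^{3/10}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:sieve}(1)]
We have $4q_0q(x,y) = (2q_0x+q_1y)^2+Dc^2y^2$.
So $|y| \leq Y_0 = 2\sqrt{q_0X}/(c\sqrt D)$, and for each $y$ the variable $x$ lies in an interval of length $2\sqrt{X/q_0}$.
Since $q$ is reduced, we have $3q_0^2 \leq Dc^2$.
If $\XX$ is not empty, then $X \geq Dc^2/(4q_0) \geq 3q_0/4$.
Hence $\sharp\XX \ll Y_0\sqrt{X/q_0} \ll X/c$.
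\end{proof}

Let $\vartheta(\delta)$ be the proportion of $\alpha \in \OO_K/\delta\OO_K$ with $\delta \mid \Nm\alpha$, and put $g(\delta) = \vartheta(\delta)\delta/\varphi(\delta)$.
This function is multiplicative.
By considering the factorization of $l$ in $K$, we find
\begin{equation}\label{eq:g}
g(l) = \frac{1+\eps(l)}{l}+O(l^{-2}), \qquad g(l^j) \leq \frac{2(j+1)}{l^j}.
\end{equation}

\begin{lem}\label{lem:level}
Suppose $X \geq c^{3/2}$ and $\delta \leq X^{1/7}$.
Then the number of $(x,y) \in \XX$ with $\delta \mid q(x,y)$ is $\ll g(\delta)X/c$.
\end{lem}

\begin{proof}
We may assume $(\delta,c)=1$.
For $l \nmid c$, the form $q$ is $\Z_l$-equivalent to a unit multiple of the norm form of $\OO_K$.
Hence $q$ has $\vartheta(\delta)\delta^2$ zeros modulo $\delta$.

Let $\nu(y)$ be the number of $x$ modulo $\delta$ with $\delta \mid q(x,y)$.
By homogeneity, it depends only on $k=(y,\delta)$.
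Thus $\sum_{k \mid \delta}\nu(k)\varphi(\delta/k) = \vartheta(\delta)\delta^2$.
Since $\varphi(\delta/k) \geq \varphi(\delta)/k$, we obtain
\[
\sum_{k \mid \delta}\frac{\nu(k)}{k} \leq \delta g(\delta).
\]

We have $q_0 \ll c \leq X^{2/3}$, so $\sqrt{X/q_0} \gg X^{1/6} \geq \delta$.
At most $2Y_0/k$ nonzero integers $y$ with $|y| \leq Y_0$ satisfy $(y,\delta)=k$.
The number to be estimated is therefore
\[
\ll \sum_{k \mid \delta}\frac{Y_0}{k}\cdot\frac{\nu(k)}{\delta}\sqrt{X/q_0} \ll g(\delta)\frac Xc. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sieve}(2)]
By (1), we may assume that $X$ is large.
Put $J = (\log\log X)/20 \geq 14$ and $z=X^{1/J}$.
Call an integer {\it smooth} if all its prime factors are at most $z$.
For $(x,y) \in \XX$, write $n = q(x,y) = n_1n_2$, where $n_1$ is the largest smooth divisor of $n$.
Then $n_2$ has at most $J$ prime factors counted with multiplicity, so
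\[
|\lambda(n_2)| \leq 2^J \leq (\log X)^{1/20}.
\]

{\bf Step 1.} The pairs with $n_1 \leq X^{1/14}$.

Define a multiplicative function $G$ by $G(l) = 1+\lambda(l)^2/4$ and $G(l^j)=j+1$ for $j \geq 2$.
Then $|\lambda| \leq G$.
Write $G(n) = \sum_{\delta \mid n}H(\delta)$.
We have $H(l)=\lambda(l)^2/4$ and $0 \leq H(l^j) \leq 2$ for all $j$.
By Lemma \ref{lem:level}, these pairs contribute
\[
\ll \frac Xc(\log X)^{1/20}\sum_{\delta \leq X}H(\delta)g(\delta).
\]
By \eqref{eq:g} and Lemma \ref{lem:RS}(1), the last sum is
\[
\ll \exp\Bigl(\sum_{l \leq X}\frac{(1+\eps(l))\lambda(l)^2}{4l}\Bigr) \ll (\log X)^{1/4}.
\]
This gives the required bound, since $1/20+1/4=3/10$.

{\bf Step 2.} The number of pairs with $n_1>X^{1/14}$.

Since $z \leq X^{1/14}$, such an $n$ has a smooth divisor $\delta$ with $X^{1/14}<\delta \leq X^{1/7}$.
Fix $t>0$ and put $\sigma = t/\log z$, which is at most $1/4$ for large $X$.
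Then \eqref{eq:g} gives
\[
\sum_{\substack{\delta \text{ smooth}\\ \delta>X^{1/14}}}g(\delta) \leq X^{-\sigma/14}\prod_{l \leq z}\sum_{j \geq 0}g(l^j)l^{j\sigma} \ll_t (\log X)^{4-t/280}.
\]
Here we used $\sum_{l \leq z}l^{\sigma-1} \leq \log\log z+O_t(1)$, which follows from $l^{\sigma}-1 \ll_t \sigma\log l$.
By Lemma \ref{lem:level}, the number of these pairs is $\ll_t (X/c)(\log X)^{4-t/280}$.

{\bf Step 3.} A crude second moment.

We argue as in Landreau \cite{Lan89}.
An integer $n \leq X$ has at most $14$ prime factors greater than $X^{1/14}$, counted with multiplicity.
Its other prime factors can be grouped into at most $14$ products in $(X^{1/14},X^{1/7}]$ and one product not exceeding $X^{1/14}$.
Since $\tau$ is submultiplicative,
\[
\tau(n)^2 \ll \sum_{\delta \mid n,\ \delta \leq X^{1/7}}\tau(\delta)^{30}.
\]
By Lemma \ref{lem:level} and \eqref{eq:g}, there is an absolute constant $\kappa$ such that
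\[
\sum_{(x,y) \in \XX}\lambda(q(x,y))^2 \ll \frac Xc(\log X)^{\kappa}.
\]
Take $t = 280(\kappa+4)$ in Step 2.
By the Cauchy--Schwarz inequality, the pairs with $n_1>X^{1/14}$ contribute $\ll X/c$.
Together with Step 1, this proves the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS04} M. Baker and J. H. Silverman, A lower bound for the canonical height on abelian varieties over abelian extensions, {\it Math. Res. Lett.} 11 (2004), 377--396.

\bibitem{BD96} M. Bertolini and H. Darmon, Heegner points on Mumford--Tate curves, {\it Invent. Math.} 126 (1996), 413--456.

\bibitem{CST14} L. Cai, J. Shu, and Y. Tian, Explicit Gross--Zagier and Waldspurger formulae, {\it Algebra Number Theory} 8 (2014), 2523--2572.

\bibitem{Cor02} C. Cornut, Mazur's conjecture on higher Heegner points, {\it Invent. Math.} 148 (2002), 495--523.

\bibitem{CV07} C. Cornut and V. Vatsal, Nontriviality of Rankin--Selberg $L$-functions and CM points, in {\it $L$-functions and Galois representations}, London Math. Soc. Lecture Note Ser. 320 (2007), 121--186.

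\bibitem{Erd52} P. Erd\H{o}s, On the sum $\sum_{k=1}^x d(f(k))$, {\it J. London Math. Soc.} 27 (1952), 7--15.

\bibitem{FKK12} J. Fearnley, H. Kisilevsky, and M. Kuwata, Vanishing and non-vanishing Dirichlet twists of $L$-functions of elliptic curves, {\it J. London Math. Soc.} 86 (2012), 539--557.

\bibitem{GJ78} S. Gelbart and H. Jacquet, A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$, {\it Ann. Sci. \'Ecole Norm. Sup.} 11 (1978), 471--542.

\bibitem{GeZh} H. Geng and S. Zhai, On Greenberg's conjecture for elliptic curves, arXiv:2612.29268.

\bibitem{Hol09} R. Holowinsky, A sieve method for shifted convolution sums, {\it Duke Math. J.} 146 (2009), 401--448.

\bibitem{Hor02} K. Horie, Ideal class groups of Iwasawa-theoretical abelian extensions over the rational field, {\it J. London Math. Soc.} 66 (2002), 257--275.

\bibitem{Kata} T. Kataoka, Equivariant Iwasawa theory for elliptic curves, {\it Math. Z.} 298 (2021), 1653--1725.

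\bibitem{Kat04} K. Kato, $p$-adic Hodge theory and values of zeta functions of modular forms, {\it Ast\'erisque} 295 (2004), 117--290.

\bibitem{KN} D. Kriz and A. C. Nordentoft, Horizontal $p$-adic $L$-functions, arXiv:2310.20678.

\bibitem{Lan89} B. Landreau, A new proof of a theorem of van der Corput, {\it Bull. London Math. Soc.} 21 (1989), 366--368.

\bibitem{Maz84} B. Mazur, Modular curves and arithmetic, in {\it Proceedings of the International Congress of Mathematicians (Warsaw, 1983)}, 185--211.

\bibitem{MR23} B. Mazur and K. Rubin, Arithmetic conjectures suggested by the statistical behavior of modular symbols, {\it Exp. Math.} 32 (2023), 657--672.

\bibitem{MO16} T. Morisawa and R. Okazaki, Height and Weber's class number problem, {\it J. Th\'eor. Nombres Bordeaux} 28 (2016), 811--828.

\bibitem{Nek07} J. Nekov\'a\v{r}, The Euler system method for CM points on Shimura curves, in {\it $L$-functions and Galois representations}, London Math. Soc. Lecture Note Ser. 320 (2007), 471--547.

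\bibitem{Nek12} J. Nekov\'a\v{r}, Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two, {\it Canad. J. Math.} 64 (2012), 588--668.

\bibitem{PT} V. Pa\c{s}ol and G. C. \c{T}urca\c{s}, Central nonvanishing of Dirichlet twists and stabilization in cyclotomic towers, arXiv:2612.41574.

\bibitem{Paz19} F. Pazuki, Modular invariants and isogenies, {\it Int. J. Number Theory} 15 (2019), 569--584.

\bibitem{Roh84} D. E. Rohrlich, On $L$-functions of elliptic curves and cyclotomic towers, {\it Invent. Math.} 75 (1984), 409--423.

\bibitem{Ser81} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, {\it Publ. Math. IH\'ES} 54 (1981), 123--201.

\bibitem{Shi75} G. Shimura, On the holomorphy of certain Dirichlet series, {\it Proc. London Math. Soc.} 31 (1975), 79--98.

\bibitem{Tem11} N. Templier, A nonsplit sum of coefficients of modular forms, {\it Duke Math. J.} 157 (2011), 109--165.

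\bibitem{Vat02} V. Vatsal, Uniform distribution of Heegner points, {\it Invent. Math.} 148 (2002), 1--46.

\bibitem{Vat03} V. Vatsal, Special values of anticyclotomic $L$-functions, {\it Duke Math. J.} 116 (2003), 219--261.

\end{thebibliography}

\end{document}
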